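# Well-posedness of the fractional Kelvin–Voigt model on domains with arbitrarily growing cracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caponi and Sapio proved that the fractional Kelvin–Voigt system on a domain with a prescribed growing crack has a generalized solution satisfying an energy inequality. They proved uniqueness only for a crack that does not move. For coercive viscosity, every order $\alpha\in(0,1)$ and every crack history in their setting, we prove that exactly one generalized solution has finite dissipation. It is strongly continuous and satisfies the energy equality at all times. The result extends to a class of unbounded kernels with arbitrarily weak singularities, and it fails for bounded kernels. For Lipschitz crack fronts of bounded speed, the finite-dissipation condition can be dropped when $\alpha\le 1/2$, but not when $\alpha>1/2$.

## 1. Introduction

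### 1.1. Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz open set whose boundary is split into Borel sets $\partial_D\Omega$ and $\partial_N\Omega$. We assume throughout:

**(G)** $\Gamma\subset\overline\Omega$ is closed and Lebesgue-null, $\mathcal H^{d-1}(\Gamma\cap\partial\Omega)=0$, and $\Omega\setminus\Gamma$ is a finite union of Lipschitz open sets. The cracks $(\Gamma_t)_{t\in[0,T]}$ are an increasing family of closed subsets of $\Gamma$.

Hypotheses (H1)–(H3) of [CS] imply (G). As in [CS, §2], (G) gives Korn's inequality on $\Omega\setminus\Gamma$ and a bounded trace on $\partial\Omega$. No continuity or speed bound is imposed on $t\mapsto\Gamma_t$.

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, and $ev$ for the symmetric gradient. Set
$$H=L^2(\Omega;\mathbb R^d),\quad X_t=H^1(\Omega\setminus\Gamma_t;\mathbb R^d),\quad V_t=\{v\in X_t: v=0\text{ on }\partial_D\Omega\},\quad V=V_T,$$
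with $\|v\|_V^2=\|v\|^2+\|ev\|^2$. A *tensor* is a bounded measurable field of symmetric linear maps on symmetric matrices. We write $\mathbb A[v]=(\mathbb Aev,ev)$. As in [CS], $\mathbb C$ is a coercive tensor, and the tensor-valued kernel satisfies:

**(F)** $\mathbb F$ is $C^2$ and integrable on $(0,T+\delta_0)$ for some $\delta_0>0$, with $\mathbb F\ge0$, $\dot{\mathbb F}\le0$, $\ddot{\mathbb F}\ge0$.

The system is
$$\ddot u-\operatorname{div}\sigma=f\ \text{ in }\Omega\setminus\Gamma_t,\qquad \sigma=\mathbb Ceu+\dot\Theta,\qquad \Theta(t)=\int_0^t\mathbb F(t-s)\,e(u(s)-u^0)\,ds,$$
with traction-free cracks. The *fractional model* is the case $\mathbb F=\rho\,\mathbb B$, where $\rho(t)=t^{-\alpha}/\boldsymbol\Gamma(1-\alpha)$ and $\mathbb B$ is coercive. The data are
$$f\in L^1(0,T;H),\quad N\in W^{1,1}(0,T;L^2(\partial_N\Omega)),\quad z\in W^{2,1}(0,T;X_0),\quad u^0\in z(0)+V_0,\quad u^1\in H.$$

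A *test function* is a $\varphi\in C^1_c(0,T;V)$ with $\varphi(t)\in V_t$ for all $t$. Following [CS], $u$ is a *generalized solution* if $u$ and $\dot u$ are weakly continuous in $X_T$ and $H$ respectively, $u(t)-z(t)\in V_t$, $u(0)=u^0$, $\dot u(0)=u^1$, and for all test functions
$$\int_0^T\big\{-(\dot u,\dot\varphi)+(\mathbb Ceu,e\varphi)-(\Theta,e\dot\varphi)\big\}\,dt=\int_0^T\big\{(f,\varphi)+(N,\varphi)_{\partial_N\Omega}\big\}\,dt .$$
The energy, dissipation and work are those of [CS]:
$$\mathcal E(t)=\tfrac12\|\dot u(t)\|^2+\tfrac12\mathbb C[u(t)]+\tfrac12\mathbb F(t)[u(t)-u^0]-\tfrac12\int_0^t\dot{\mathbb F}(t-s)[u(t)-u(s)]\,ds,$$
$$\mathcal D(t)=-\tfrac12\int_0^t\dot{\mathbb F}(r)[u(r)-u^0]\,dr+\tfrac12\int_0^t\!\!\int_0^r\ddot{\mathbb F}(r-s)[u(r)-u(s)]\,ds\,dr,$$
$$\begin{aligned}\mathcal W(t)={}&\int_0^t\big\{(f,\dot u-\dot z)-(\dot N,u-z)_{\partial_N\Omega}-(\dot u,\ddot z)+(\mathbb Ceu,e\dot z)-(\Theta,e\ddot z)\big\}\,dr\\&+\Big[(N,u-z)_{\partial_N\Omega}+(\dot u,\dot z)+(\Theta,e\dot z)\Big]_0^t .\end{aligned}$$
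Here $\mathcal E(0)=\frac12\|u^1\|^2+\frac12\mathbb C[u^0]$.

### 1.2. Previous results

Caponi and Sapio [CS] proved that some generalized solution satisfies $\mathcal E+\mathcal D\le\mathcal E(0)+\mathcal W$ and is strongly continuous at $t=0$. They proved uniqueness when $\Gamma_T=\Gamma_0$. To my knowledge these remain the best results for singular kernels on cracked domains.

For moving cracks, uniqueness is known in two other settings.

- For elastodynamics [DLu, C, DT] and for the exponential kernel [CD, Ci], it is known when the crack is transported by smooth diffeomorphisms obeying a speed bound.
- For classical Kelvin–Voigt viscosity, uniqueness and the energy equality are due to Dal Maso and Larsen [DL] and Tasso [Ta]. See [CCS] for a nonlinear version. These results use $e\dot u\in L^2$, which fractional dissipation does not provide.

### 1.3. New results

Our hypothesis on the kernel is the following.

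**(S)** $\mathbb F$ is unbounded near $0$, and there are $r_0,c_0>0$ and a nonincreasing $m:(0,r_0]\to(0,\infty)$ such that $c_0\,m(r)\,\mathrm{Id}\le\ddot{\mathbb F}(r)\le m(r)\,\mathrm{Id}$ for $0<r\le r_0$.

It holds for the fractional model of every order. It also holds for $k(t)\mathbb B$ whenever $\mathbb B$ is coercive and $k$ is completely monotone, integrable near $0$ and unbounded, for instance $k(t)=\log(1+1/t)$.

**Theorem 1 (well-posedness).** *Assume (G), (F), (S). For all data there is exactly one generalized solution with $\mathcal D(T)<\infty$. It belongs to $C([0,T];X_T)\cap C^1([0,T];H)$ and depends linearly and continuously on the data in this space. Its stress $\sigma$ belongs to $L^2((0,T)\times\Omega)$, and*
$$\mathcal E(t)+\mathcal D(t)=\mathcal E(0)+\mathcal W(t)\qquad\text{for every }t\in[0,T].\tag{1.1}$$

In particular, the solution constructed in [CS] is the only one satisfying the energy inequality. The *viscoelastic paradox* (see [Sl, Ch. 7] and [CCS]) also holds for every fractional order. Indeed, if a generalized solution satisfies Griffith's balance $\mathcal E+\mathcal D+\mathcal H^{d-1}(\Gamma_t\setminus\Gamma_0)=\mathcal E(0)+\mathcal W$, then (1.1) forces $\mathcal H^{d-1}(\Gamma_T\setminus\Gamma_0)=0$.

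We next ask whether the condition $\mathcal D(T)<\infty$ is needed. For the positive answer we use a condition on the crack front.

**(L)** There are $n_0$, $L_0$ and a function $\varrho(h)=o(h^{1-\alpha/2})$ as $h\to0$ with the following property. Whenever $0<t-s\le h$, the set $\Gamma_t\setminus\Gamma_s$ lies within distance $\varrho(h)$ of a union of $n_0$ rotated graphs of $L_0$-Lipschitz maps $\mathbb R^{d-2}\to\mathbb R^2$. The graphs may depend on $s$ and $t$.

For $d=2$ the graphs are points, so (L) covers finitely many tips moving at any bounded speed.

Both counterexamples use the *straight crack* in an isotropic body:
$$\Omega=(-2,2)^2,\quad \Gamma=[-2,2]\times\{0\},\quad \Gamma_t=[-2,ct]\times\{0\},\quad 0<cT\le1,\quad \mathbb C\xi=2\xi+\lambda_0(\operatorname{tr}\xi)I,\tag{1.2}$$
where $\lambda_0\ge0$. This configuration satisfies (H1)–(H3) of [CS], and it satisfies (L).

**Theorem 2 (the threshold $\alpha=1/2$).** *Consider the fractional model.*

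*(a) If $\alpha\le1/2$ and (L) holds, there is only one generalized solution.*

*(b) If $\alpha>1/2$, take (1.2) with $\mathbb B=\mathbb C$ and any sufficiently small $c>0$. Then there is a nonzero generalized solution with zero data.*

**Theorem 3 (bounded kernels).** *Let $k\in C^2(0,\infty)$ be bounded, nonnegative, nonincreasing and convex, with $\ddot k$ nonincreasing. Take (1.2) with $\mathbb F=k\,\mathbb C$ and any $c<\sqrt{1+k(0+)}$ sufficiently close to this bound. Then there is a nonzero generalized solution with zero data and $\mathcal D(T)<\infty$. It violates (1.1).*

Thus, for such kernels, unboundedness is necessary and sufficient for the uniqueness in Theorem 1 to hold for all crack histories. The case $k=0$ shows that uniqueness fails for isotropic elastodynamics with a prescribed growing crack.

Theorem 1 does not cover degenerate $\mathbb B$. We also do not decide whether (L) can be removed from Theorem 2(a).

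**Method and credit.** As in [DL], we use that past values of the solution are admissible test vectors. This gives a formula for the energy defect in terms of time increments, analogous to that of Duchon and Robert [DR] for fluids. An interpolation inequality bounds the kinetic part of the defect by increments of strain and stress. Unboundedness of the kernel then makes the defect vanish along a sequence of scales.

The counterexamples start from steady crack-tip fields. Such fields, and the negative energy release rate between the Rayleigh and shear speeds, are classical in mechanics [Fr, Sl]. See [Wa] for steady viscoelastic cracks.

## 2. Reduction

Choose a smooth nonincreasing $\chi$, equal to $1$ on $[0,T]$ and vanishing from some point of $(T,T+\delta_0)$ on. Put $\mathbb M=-\chi\dot{\mathbb F}$. Then $\mathbb M\ge0$ and $\dot{\mathbb M}\le0$. On $(0,T]$ we have $\mathbb F(t)=\mathbb F_\infty+\int_t^\infty\mathbb M$, with a time-independent tensor $\mathbb F_\infty\ge0$.

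Let $A,M(r),K(r):V\to V'$ be the operators induced by $\mathbb C+\mathbb F_\infty$, $\mathbb M(r)$ and $\int_r^\infty\mathbb M$. We write $A[v]=\langle Av,v\rangle$, and similarly for the others.

In Sections 3 and 4 we replace (S) by a weaker assumption.

**(M)** There is a nonincreasing $m\not\equiv0$ on $(0,\infty)$, with bounded support, such that $\|\dot{\mathbb M}(r)\|_\infty\le m(r)$ and $\int_0^\infty r^2m\,dr<\infty$.

Set $\mu(r)=\int_r^\infty m$. Then $\|\mathbb M(r)\|_\infty\le\mu(r)$ and $\int_0^\infty r\mu\,dr<\infty$.

Under (S) we may assume $r_0\le T$. We obtain (M) on replacing $m$ by $m\mathbf 1_{(0,r_0]}+C\mathbf 1_{(0,T+\delta_0)}$, which preserves the lower bound in (S) with a smaller $c_0$. The integrability of $r^2m$ follows from that lower bound and the identity $\frac12\int_0^\infty r^2(-\dot M)\,dr=\int_0^\infty K\,dr$ of quadratic forms.

Let $\bar z=z-z(0)$ and $w=u-u^0-\bar z$. Put $w^1=u^1-\dot z(0)$, rename $f-\ddot z$ as $f$, and define
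$$\langle g,v\rangle=(N,v)_{\partial_N\Omega}-\big(\mathbb Ce(u^0+\bar z)+\mathbb F*e\dot z,\ ev\big).$$
Then
$$w^1\in H,\qquad f\in L^1(0,T;H),\qquad g\in W^{1,1}(0,T;V').\tag{2.1}$$

From now on we allow arbitrary data (2.1). A *solution* is a function $w$, extended by zero to $t<0$, with the following properties. On $[0,T]$, $w$ and $\dot w$ are weakly continuous in $V$ and $H$, with $w(t)\in V_t$, $w(0)=0$ and $\dot w(0)=w^1$. Moreover $\int_0^T\langle\pi,\dot\varphi\rangle\,dt=0$ for all test functions, where
$$\pi(t)=\dot w(t)+(K*w)(t)+\int_0^t(Aw-f-g)\,ds .$$
For the data above, this says exactly that $u$ is a generalized solution.

The equation is equivalent to
$$\langle\pi(t)-\pi(s),v\rangle=0\qquad\text{for all }0\le s\le t\le T,\ v\in V_s.\tag{2.2}$$
For one direction, test with $\psi(t)v$, $\psi\in C_c^1(s,T)$. Conversely, $\dot\varphi(s)\in V_s$, being a limit of backward difference quotients. So (2.2) gives $\int\langle\pi(s),\dot\varphi(s)\rangle\,ds=\int\langle\pi(T),\dot\varphi(s)\rangle\,ds=0$.

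Write $\delta_rw(t)=w(t)-w(t-r)$ and
$$Sw(t)=\int_0^\infty M(r)\,\delta_rw(t)\,dr .$$
We have $K*w(t)=\int_0^\infty M(r)\int_{t-r}^tw\,ds\,dr$. By Fubini's theorem, $Sw=\frac d{dt}K*w$ on any interval on which $\int_0^\infty\mu(r)\|\delta_rw(t)\|_V\,dr$ is integrable in $t$.

Define
$$\Psi(t)=\tfrac12\int_0^\infty M(r)[\delta_rw(t)]\,dr,\qquad D(t)=-\tfrac12\int_0^t\!\!\int_0^\infty\dot M(r)[\delta_rw(s)]\,dr\,ds,$$
$$E=\tfrac12\|\dot w\|^2+\tfrac12A[w]+\Psi,\qquad W(t)=\langle g(t),w(t)\rangle+\int_0^t\big\{(f,\dot w)-\langle\dot g,w\rangle\big\}\,ds,$$
and the balance function
$$\mathcal B=E+D-W.$$
If $z=0$ and $u^0=0$, then $E=\mathcal E$ and $D=\mathcal D$. In general $D(T)^{1/2}$ is a seminorm in $w$, and $\bar z$ is Lipschitz in $X_0$. Hence $\mathcal D(T)<\infty$ if and only if $D(T)<\infty$.

Finally let $\omega(r)=\|\delta_rw\|_{L^2(-\infty,T;V)}$. The condition
$$\int_0^\infty m(r)\,\omega(r)^2\,dr<\infty\tag{2.3}$$
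implies $D(T)<\infty$. Under (S) the converse holds, because $\omega$ is bounded and $\|\delta_rw(t)\|\le Cr$.

## 3. Existence from an arbitrary starting time

**Proposition 4.** *Assume (M). Let $0\le t_0<T$, and let $w$ be a solution on $[0,t_0]$ with $E(t_0)+D(t_0)<\infty$. (For $t_0=0$ only the initial data are given.) Then $w$ extends to a solution on $[0,T]$ with $\mathcal B(t)\le\mathcal B(t_0)$ for all $t\ge t_0$.*

*Proof.* **Approximation.** Choose a sequence $(s_j,v_j)$ with $s_j\in\{t_0\}\cup(\mathbb Q\cap(t_0,T))$, such that for each $s$ in this set, $\{v_j:s_j=s\}$ is a dense subset of $V_s$. Let $V^n_t=\operatorname{span}\{v_j:j\le n,\ s_j\le t\}$.

We seek $w_n$ equal to $w$ for $t\le t_0$ and to $w(t_0)+y_n$ for $t\geq t_0$. We require $y_n\in W^{2,1}(t_0,T;V^n_T)$, $y_n(t)\in V_t^n$ and $y_n(t_0)=0$. The velocity $\dot y_n(t_0)$ is the $H$-projection of $\dot w(t_0)$ onto $V^n_{t_0}$. The equation is
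$$(\ddot y_n,v)+\langle Aw_n+Sw_n,v\rangle=\langle f+g,v\rangle\qquad(v\in V^n_t).\tag{3.1}$$
Here
$$Sw_n(t)=\int_{t_0}^tK(t-s)\dot y_n(s)\,ds+\int_{-\infty}^{t_0}M(t-s)(w(t_0)-w(s))\,ds .$$
The last term is known, and it is integrable in $t$ because $\int r\mu<\infty$.

On each of the finitely many intervals where $V^n_t$ is constant, (3.1) is therefore a finite-dimensional linear Volterra equation. We solve these equations successively. Since the spaces increase, $y_n$ and $\dot y_n$ can be kept continuous at the junctions.

**Energy.** For $t$ in a compact subset of $(t_0,T]$ and all $s<t$, we have $\|w_n(t)-w_n(s)\|_V\le C_n(t-s)$. By (M) we may differentiate $\Psi_n(t)=\frac12\int_{-\infty}^tM(t-s)[w_n(t)-w_n(s)]\,ds$ under the integral, which gives
$$\dot\Psi_n+\dot D_n=\langle Sw_n,\dot w_n\rangle .\tag{3.2}$$
Taking $v=\dot y_n$ in (3.1) then gives $\dot E_n+\dot D_n=\dot W_n$ on $(t_0,T]$.

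Write $w_n=w(\cdot\wedge t_0)+y_n$, with $y_n=0$ before $t_0$. For the first summand, the value of $\Psi$ at $t>t_0$ is at most $\Psi(t_0)$, since $M$ is nonincreasing. For the second it is at most $C_n\int\mu(r)\min(r,t-t_0)^2\,dr$, which tends to $0$ as $t\downarrow t_0$. As $\Psi^{1/2}$ is a seminorm, $\limsup_{t\downarrow t_0}\Psi_n(t)\le\Psi(t_0)$. Therefore
$$\mathcal B_n(t)\le\mathcal B(t_0)\qquad(t>t_0).$$
Since $|W_n|\le C(1+\sup_{[t_0,T]}E_n^{1/2})$, the quantities $\sup\|\dot w_n\|$, $\sup\|w_n\|_V$ and $D_n(T)$ are bounded.

**Limit.** The $w_n$ are equi-Lipschitz in $H$. If $s_j=t_0$, the functions $(\dot w_n,v_j)$, $n\ge j$, are equicontinuous on $[t_0,T]$: integrate (3.1) and use $K\in L^1$. These $v_j$ are dense in $H$. By the Arzelà–Ascoli theorem, a subsequence satisfies $w_n(t)\rightharpoonup w(t)$ in $V$ and $\dot w_n(t)\rightharpoonup\dot w(t)$ in $H$ for every $t$. The limits are weakly continuous and match the given values at $t_0$.

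Integrating (3.1) and passing to the limit gives (2.2) for $(s,v)=(s_j,v_j)$. By density and by approximating $s$ from above, (2.2) holds for all $s\ge t_0$. For $s<t_0$, split the interval at $t_0$. The energy inequality follows from weak lower semicontinuity and Fatou's lemma. ∎

## 4. A formula for the energy defect

In this section (M) holds and $w$ is a solution satisfying (2.3).

**Lemma 5.** *We have $\int_0^\infty\mu\,\omega\,dr<\infty$. In particular $Sw=\frac d{dt}K*w\in L^2(0,T;V')$ and $\Psi\in L^1(0,T)$. Moreover*
$$\Big(\sup_{r\le h}\omega(r)\Big)\int_0^h\mu\,\omega\,dr=o(h)\qquad(h\to0).\tag{4.1}$$

*Proof.* The identity $\delta_{r+\tau}w(t)=\delta_rw(t)+\delta_\tau w(t-r)$ gives
$$\omega(r+\tau)\le\omega(r)+\omega(\tau),\qquad \omega(r)\le\omega(\tau)+\omega(r+\tau).$$
Let $r\le s/2$. Squaring the second inequality and averaging over $\tau\in(s/4,s/2)$ gives $\omega(r)^2\le\frac{16}s\int_{s/4}^s\omega^2$. Apply this to $r=h/n$ with $n=\lceil2h/s\rceil\le3\max(1,h/s)$, and use $\omega(h)\le n\,\omega(h/n)$. Since $m$ is nonincreasing,
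$$m(s)\min(1,s/h)^2\,\omega(h)^2\le\frac{144}s\int_{s/4}^sm\,\omega^2 .$$
The right side is independent of $h$ and is integrable in $s$ by (2.3). The left side tends to $0$ as $h\to0$, by continuity of translations.

Put
$$J(h)=\int_0^hr\mu(r)\,dr=\tfrac12\int_0^\infty m(s)\min(s,h)^2\,ds>0 .$$
Dominated convergence gives $\omega(h)^2J(h)/h^2\to0$. So $\omega(r)\le\varepsilon_h\,rJ(r)^{-1/2}$ for $r\le h$, where $\varepsilon_h\to0$. The function $rJ(r)^{-1/2}$ is nondecreasing, and therefore
$$\sup_{r\le h}\omega(r)\le\varepsilon_h\,hJ(h)^{-1/2},\qquad\int_0^h\mu\,\omega\le\varepsilon_h\int_0^hJ'J^{-1/2}=2\varepsilon_hJ(h)^{1/2}.$$
All the claims follow. ∎

**Proposition 6.** *For every $\zeta\in C_c^1(0,T)$,*
$$-\int_0^T\dot\zeta\,\mathcal B\,dt=\lim_{h\downarrow0}\frac1{2h}\int_0^T\zeta\,\Big\{\|\delta_h\dot w\|^2-(A+K(h))[\delta_hw]\Big\}\,dt.\tag{4.2}$$

*Proof.* By Lemma 5 the equation reads
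$$\int_0^T\big\{-(\dot w,\dot\varphi)+\langle Aw+Sw-f-g,\varphi\rangle\big\}\,dt=0 .$$
We may take $\varphi=h^{-1}\zeta\,\delta_hw$. Indeed, its convolutions with mollifiers supported in $(0,\varepsilon)$ are test functions, and they converge to it in $L^2(0,T;V)\cap H^1(0,T;H)$. We evaluate the terms using
$$h^{-1}\int\zeta\,\delta_h\psi\,dt\to-\int\dot\zeta\,\psi\,dt\qquad(\psi\in L^1).$$

*Inertia and elasticity.* We have $2(\dot w,\delta_h\dot w)=\delta_h\|\dot w\|^2+\|\delta_h\dot w\|^2$, and likewise for $A$. Also $\int\dot\zeta\,(\dot w,h^{-1}\delta_hw)\to\int\dot\zeta\,\|\dot w\|^2$. So these two terms contribute
$$-\tfrac12\int\dot\zeta\,\big(\|\dot w\|^2+A[w]\big)-\frac1{2h}\int\zeta\,\big(\|\delta_h\dot w\|^2-A[\delta_hw]\big)+o(1).$$

*Loads.* Moving the difference quotient onto $\zeta g\in W^{1,1}$ shows that $\int\langle f+g,\varphi\rangle\to-\int\dot\zeta\,W$.

*Memory.* Let $\Psi_h(t)=\frac12\int_0^\infty M(r+h)[\delta_rw(t)]\,dr$. For $r>h$ we have $\delta_rw(t)-\delta_hw(t)=\delta_{r-h}w(t-h)$. Polarization on $\{r>h\}$ therefore gives the exact identity
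$$\langle Sw,\delta_hw\rangle=\delta_h\Psi_h+(\Psi-\Psi_h)+\tfrac12K(h)[\delta_hw]+\int_0^h\big\langle M(r)\delta_rw,\ \delta_hw-\tfrac12\delta_rw\big\rangle\,dr .$$
The last term is $o(h)$ in $L^1(0,T)$ by (4.1). Next, $\|M(r)-M(r+h)\|\le h\,m(r)$. So (2.3) and dominated convergence give $h^{-1}(\Psi-\Psi_h)\to\dot D$ in $L^1(0,T)$, and in particular $\Psi_h\to\Psi$ in $L^1$. The memory term thus contributes
$$-\int\dot\zeta\,(\Psi+D)+\frac1{2h}\int\zeta\,K(h)[\delta_hw]+o(1).$$
Adding the contributions proves (4.2). ∎

## 5. Proof of Theorem 1

**Lemma 7.** *For all $y\in V$ and $F\in H$,*
$$\|y\|^2\le C\|y\|_V\,\|y-F\|_{V_0'}+C\|F\|^2 .$$

*Proof.* By (G), the set $O=\Omega\setminus\Gamma$ has the cone property. So there are a finite measurable partition $O=\bigcup_jO_j$ and balls $B_j\subset\mathbb R^d$ such that $x+\varepsilon B_j\subset O$ for $x\in O_j$ and $0<\varepsilon\le1$. Choose $\psi_j\in C_c^\infty(B_j)$ with integral $1$, and put
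$$T_\varepsilon y(x)=\int\psi_j(x')\,y(x+\varepsilon x')\,dx'\qquad(x\in O_j).$$
Then $\|T_\varepsilon y\|\le C\|y\|$. Integration along segments and Korn's inequality give $\|y-T_\varepsilon y\|\le C\varepsilon\|y\|_V$.

Writing an element of $H^{-1}(O)$ as $y_0+\sum_i\partial_iy_i$ with $y_i\in L^2$ and integrating by parts gives $\|T_\varepsilon y\|\le C\varepsilon^{-1}\|y\|_{H^{-1}(O)}$. Since $H_0^1(O)\subset V_0$,
$$\|y\|\le C\big(\varepsilon\|y\|_V+\varepsilon^{-1}\|y-F\|_{V_0'}+\|F\|\big).$$
This is trivially true for $\varepsilon>1$ as well. Optimize over $\varepsilon>0$. ∎

**Proposition 8.** *Under (S), if $w$ is a solution with $D(T)<\infty$, then $\mathcal B$ is a.e. equal to a constant.*

*Proof.* **Choice of scales.** Let $P(h)=1+\int_h^\infty s\,m(s)\,ds$, so that $P(h)\ge1+\int_h^\infty\mu$. Since $\mathbb F$ is unbounded, $P(0+)=\infty$. There is a sequence $h_j\to0$ with
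$$P(h_j)\,\omega(h_j)^2=o(h_j).\tag{5.1}$$
Otherwise $\omega(r)^2\ge c\,r/P(r)$ for all small $r$. Then $\int_0m\,\omega^2\ge c\int_0(-P'/P)=\infty$, contradicting (2.3).

Along $h_j$, the term containing $A+K(h)$ in (4.2) tends to zero. It remains to treat the kinetic term.

**The kinetic term.** Take $\eta\in C_c^\infty(0,T)$ equal to $1$ near $\operatorname{supp}\zeta$, and let $y=\eta w$. Then $\ddot y=G+F$ as $V_0'$-valued distributions on $\mathbb R$, where
$$G=\eta\,(g-Aw-Sw)\in L^2(\mathbb R;V'),\qquad F=\eta f+2\dot\eta\dot w+\ddot\eta w\in L^1(\mathbb R;H).$$
Take Fourier transforms in time. Lemma 7, applied to $\hat y(\tau)$ and $-\tau^{-2}\hat F(\tau)$, gives
$$\tau^2\|\hat y\|^2\le C\|\hat y\|_V\|\hat G\|_{V'}+C\tau^{-2}\|\hat F\|^2 .$$
Multiply by $|1-e^{-i\tau h}|^2$ and integrate:
$$\|\delta_h\dot y\|_{L^2(H)}^2\le C\|\delta_hy\|_{L^2(V)}\|\delta_hG\|_{L^2(V')}+C\|\mathbf 1_{(0,h)}*F\|^2_{L^2(H)} .$$

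The last term is at most $Ch\|F\|_{L^1(H)}\sup_t\int_{t-h}^t\|F\|$, which is $o(h)$. We also have $\|\delta_hy\|_{L^2(V)}\le C(\omega(h)+h)$ and $\|\delta_hG\|_{L^2(V')}\to0$. Finally, from $\eta g\in W^{1,1}$ and $\|\delta_h\delta_rw\|_{L^2(-\infty,T;V)}\le2\min(\omega(r),\omega(h))$ we get
$$\|\delta_hG\|_{L^2(V')}\le C\Big(h^{1/2}+P(h)\,\omega(h)+\int_0^h\mu\,\omega\Big).$$
Consequently
$$\|\delta_h\dot y\|^2_{L^2(H)}\le C\Big(h^{1/2}\omega(h)+P(h)\,\omega(h)^2+\omega(h)\int_0^h\mu\,\omega\Big)+o(h).$$
By (5.1) and (4.1), this is $o(h)$ along $h_j$. Hence the limit in (4.2) is zero for every $\zeta$. ∎

We now complete the proof of Theorem 1.

**Existence and uniqueness.** Proposition 4 with $t_0=0$ gives a solution with finite dissipation. The difference $w$ of two such solutions has zero data and finite dissipation. Set $V_t=V_0$ for $t<0$. By (2.2), the zero extension of $w$ is a solution on $[-1,T]$. By Proposition 8, $E+D$ is a.e. constant on this interval. It vanishes for $t<0$, so $w=0$.

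**Equality at every time.** Extend the reduced problem to $[0,T+1]$, keeping the operators $A,M,K$ and setting $V_t=V$, $f=0$, $g=g(T)$ for $t>T$. Let $w$ be the solution given by Proposition 4. Then $E(t_0)+D(t_0)<\infty$ for every $t_0$.

Restart from any $t_0<T+1$ using Proposition 4. By uniqueness, the restarted solution is again $w$. Thus $\mathcal B$ is nonincreasing. Being a.e. constant, it is constant on $(0,T+1)$.

The functions $D$ and $W$ are continuous. Each of $\|\dot w\|^2$, $A[w]$ and $\Psi$ is lower semicontinuous, by weak continuity and Fatou's lemma. Hence $\mathcal B(0)\le\mathcal B(0+)$, and monotonicity gives
$$\mathcal B(t)=\tfrac12\|w^1\|^2\qquad(0\le t\le T).\tag{5.2}$$

**Regularity and continuous dependence.** By (5.2), $E$ is continuous. It is a sum of three lower semicontinuous functions, so each of them is continuous. Together with weak continuity, this gives $w\in C([0,T];V)\cap C^1([0,T];H)$. Identity (5.2) also yields
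$$\sup_t\big(\|\dot w\|+\|w\|_V\big)\le C\big(\|w^1\|+\|f\|_{L^1(H)}+\|g\|_{W^{1,1}(V')}\big).$$
By Lemma 5, $\dot\Theta=\mathbb F*e\dot z+\mathbb F_\infty ew+\int_0^\infty\mathbb M(r)\,e\delta_rw\,dr$ lies in $L^2$. Hence so does $\sigma$.

**Return to $u$.** Let $w_n$ be the approximations in Proposition 4 with $t_0=0$, and let $u_n=u^0+\bar z+w_n$. Computing as in (3.2), the derivative of $\mathcal E_n+\mathcal D_n-\mathcal W_n$ is the difference of the two sides of (3.1) at $v=\dot w_n$. It is therefore zero, and $\mathcal E_n+\mathcal D_n-\mathcal W_n-\mathcal B_n$ is constant in time.

In this expression the terms quadratic in $w_n$ cancel. The remaining terms are affine and pass to the limit by bounded pointwise weak convergence. The only one needing comment is $\iint\langle\dot M(r)\delta_r\bar z,\delta_rw_n\rangle$. Its part over $r<\varepsilon$ is at most $C\big(D_n(T)\int_0^\varepsilon r^2m\big)^{1/2}$, which is small uniformly in $n$.

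So $\mathcal E+\mathcal D-\mathcal W-\mathcal B$ is constant, and (5.2) gives (1.1). ∎

## 6. Proof of Theorem 2(a)

Let $A_0,B:V\to V'$ be induced by $\mathbb C,\mathbb B$. Put $\partial^\alpha=\frac d{dt}\rho\,*$ and $\mathcal L=\partial_t^2+A_0+B\partial^\alpha$. For a smooth $\eta$ that is constant near $\pm\infty$, we have $\partial^\alpha(\eta w)=\eta\,\partial^\alpha w+\mathcal K_\eta w$, where
$$\mathcal K_\eta w(t)=\int_{-\infty}^t|\dot\rho(t-s)|\,(\eta(t)-\eta(s))\,w(s)\,ds .$$
With $r=t-s$, this kernel is $O(\min(r^{-\alpha},r^{-1-\alpha}))$, and its $t$-derivative is $O(r^{-1-\alpha})$. Hence
$$\mathcal K_\eta\text{ maps bounded functions to bounded }C^{0,1-\alpha}\text{ functions.}\tag{6.1}$$

Let $w$ be a generalized solution with zero data, extended by zero outside $[0,T]$. We must show $w=0$. Extend $\Gamma_t$ constantly outside $[0,T]$, and complexify all spaces.

Fix $T'<T$. Choose $\eta=1$ on $(-\infty,T']$ and $\eta=0$ near $[T,\infty)$, and put $y=\eta w$. Then $\mathcal Ly-R$ annihilates all test functions on $\mathbb R$, where
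$$R=2\dot\eta\dot w+\ddot\eta w+B\mathcal K_\eta w\in L^\infty(\mathbb R;V'),\qquad R=0\text{ on }(-\infty,T').$$
Hats on $y$ and $R$ denote Laplace transforms at $p=\gamma+i\xi$, with $\gamma\ge1$. Set
$$I_1=\int|p|^2\|\hat y\|^2\,d\xi<\infty,\qquad I_2=\int|p|^\alpha\|\hat y\|_V^2\,d\xi,\qquad I_3=\int\|\hat R\|_{V'}^2\,d\xi\le Ce^{-2\gamma T'} .$$
We prove that $I_1\le CI_3$ for all large $\gamma$, with $C$ independent of $\gamma$. Letting $\gamma\to\infty$ then gives $\dot w=0$ on $(0,T')$, which proves the theorem.

**Step 1: $I_2\le C(I_1+I_3)$.** By the Paley–Wiener theorem, $(1+\varepsilon p^\alpha)^{-1}(1+\delta p)^{-2}$ is the transform of a function supported in $[0,\infty)$. Its convolution $\varphi$ with $y$ satisfies $\varphi(t)\in V_t$ and $e^{-\gamma t}\varphi\in H^2(\mathbb R;V)$. Also $e^{-\gamma t}(\mathcal Ly-R)\in H^{-1}(\mathbb R;V')$.

After a cutoff at infinity we may thus test with $e^{-2\gamma t}\varphi$. Plancherel's theorem and the limit $\delta\to0$ give
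$$\int\frac{p^2\|\hat y\|^2+A_0[\hat y]+p^\alpha B[\hat y]-\langle\hat R,\hat y\rangle}{1+\varepsilon\bar p^{\,\alpha}}\,d\xi=0 .$$
The denominator has modulus at least $1$. Since $\alpha\le1/2$, we have $\operatorname{Re}p^{2\alpha}\ge0$, so
$$\operatorname{Re}\frac{p^\alpha}{1+\varepsilon\bar p^{\,\alpha}}=\frac{\operatorname{Re}(p^\alpha+\varepsilon p^{2\alpha})}{|1+\varepsilon p^\alpha|^2}\ge\frac{\cos(\alpha\pi/2)\,|p|^\alpha}{|1+\varepsilon p^\alpha|^2}.$$
Fatou's lemma as $\varepsilon\to0$ gives $I_2\le C\big(I_1+I_3+\int\|\hat y\|_V^2\,d\xi\big)<\infty$. The last integral is at most $\gamma^{-\alpha}I_2$, and is absorbed for large $\gamma$.

**Step 2: a cutoff around the front.** We claim that for every $\varepsilon\in(0,1)$ there is $\kappa>0$ with the following property. For every $\lambda\ge1$ and every union of graphs as in (L), some Lipschitz $\phi:\mathbb R^d\to[0,1]$ vanishes within distance $\kappa\lambda^{-1/2}$ of the graphs and satisfies
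$$\int_\Omega\big(|\nabla\phi|^2+\lambda(1-\phi)^2\big)|v|^2\,dx\le\varepsilon^2\big(\|v\|_V^2+\lambda\|v\|^2\big)\qquad(v\in V).\tag{6.2}$$

On $\mathbb R^2$, let $\phi_0=0$ for $|x|\le\exp(-e^{2n})$, let $\phi_0=1$ for $|x|\ge\exp(-e^n)$, and let $\phi_0=2-\frac1n\log\log\frac1{|x|}$ in between. Where they are nonzero, $|\nabla\phi_0|$ and $1-\phi_0$ are at most $(n|x|\log\frac1{|x|})^{-1}$. The planar Hardy–Leray inequality states that
$$\int_{|x|<1/2}\frac{|v|^2}{|x|^2\log^2|x|}\,dx\le C\|v\|_{H^1(\mathbb R^2)}^2 .$$
It gives $\int(|\nabla\phi_0|^2+(1-\phi_0)^2)|v|^2\le Cn^{-2}\|v\|_{H^1}^2$.

For a graph $\{x'=\ell(x'')\}$ use $\phi_0(\sqrt\lambda\,(x'-\ell(x'')))$, and let $\phi$ be the product over the $n_0$ graphs. Extend $v$ from each Lipschitz piece of $\Omega\setminus\Gamma$ to $\mathbb R^d$, boundedly in both $L^2$ and $H^1$. Apply the rescaled planar inequality on each slice $x''=\mathrm{const}$. For large $n$ this proves (6.2).

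**Step 3: localization in time and frequency.** Fix $\chi_0\in C_c^\infty(0,1)$ whose Fourier transform satisfies $\int|\hat\chi_0|^2=1$. For $L\ge1$ and $s=\gamma+i\tau$, put
$$h=L/|s|,\qquad\psi_s(t)=s^{-2}\frac{d^2}{dt^2}\Big(h^{-1/2}e^{st}\chi_0(t/h)\Big),\qquad U=\psi_s*y .$$
The Laplace transform of $\psi_s$ is $\beta_s(p)=(p/s)^2h^{1/2}\hat\chi_0(h(\xi-\tau))$.

Since $\operatorname{supp}\psi_s\subset(0,h)$, we have $U(t)\in V_t$. Testing with $\psi_s(t-\cdot)v$ gives, at time $t$ and for all $v\in V_{t-h}$,
$$s^2(U,v)+s^\alpha\langle BU,v\rangle=(R_1,v)+\langle R_2,v\rangle,$$
where
$$R_1=s^2U-\ddot U,\qquad R_2=B(s^\alpha U-\partial^\alpha U)-A_0U+\psi_s*R.$$

Let $\lambda=|s|^{2-\alpha}$. If $\gamma$ is large in terms of $\varepsilon$ and $L$, then $\varrho(h)<\kappa\lambda^{-1/2}$ by (L). The cutoff of Step 2 then vanishes near $\Gamma_t\setminus\Gamma_{t-h}$, so we may take $v=\phi^2U(t)\in V_{t-h}$.

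Put $\mathcal N^2=|s|^2\|U\|^2+|s|^\alpha\|U\|_V^2$. By (6.2), the term containing $\nabla\phi$ on the left is $O(\varepsilon\mathcal N^2)$. Also $|s|\,\|(1-\phi)U\|\le\varepsilon\mathcal N$ and $|s|^{\alpha/2}\|v\|_V\le C\mathcal N$. Since $|\arg s^{2-\alpha}|\le\pi-\alpha\pi/2$, we have $|s^2a_1+s^\alpha a_2|\ge c_\alpha|s|^2a_1$ for all $a_1,a_2\ge0$. Hence
$$|s|^2\|U\|^2\le C\varepsilon\mathcal N^2+C\varepsilon^{-1}\big(|s|^{-2}\|R_1\|^2+|s|^{-\alpha}\|R_2\|_{V'}^2\big),\tag{6.3}$$
with $C$ independent of $t,\tau,\varepsilon,L,\gamma$.

**Step 4: summation.** Suppose $\Phi$ is measurable, continuous at $1$, and $|\Phi(\zeta)|\le C(|\zeta|^2+|\zeta|^{-2})$. We claim that
$$\int|\beta_s(p)|^2\,\Phi(p/s)\,d\tau\to\Phi(1)\quad\text{as }L\to\infty,\text{ uniformly in }\gamma\text{ and }\xi.\tag{6.4}$$

Write $\zeta=p/s$. On $|\tau-\xi|\le|p|/2$, substitute $\tau=\xi+|p|x/L$. The integral becomes
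$$\int_{|x|\le L/2}|\zeta|^5\,\Phi(\zeta)\,|\hat\chi_0(-|\zeta|x)|^2\,dx,\qquad|\zeta^{-1}-1|=|x|/L .$$
It tends uniformly to $\Phi(1)$ by dominated convergence.

On the complement, $|h(\xi-\tau)|\ge\frac L3\max(1,|\zeta|)$. Using $|\hat\chi_0(x)|^2\le C|x|^{-8}$, the integrand is at most $CL^{-7}|p|^{-1}\min(1,|p/\tau|^3)$. Its integral is $O(L^{-7})$. This proves (6.4).

Integrate (6.3) against $e^{-2\gamma t}\,dt\,d\tau$ and use Plancherel's theorem in $t$. Apply (6.4) with $\Phi$ equal to each of
$$|\zeta|^{-2},\qquad|\zeta|^{-\alpha},\qquad|\zeta^{-1}-\zeta|^2,\qquad|\zeta|^{-\alpha}|1-\zeta^\alpha|^2,\qquad1 .$$
The third and fourth arise from $R_1$ and from the first term of $R_2$, and they vanish at $\zeta=1$. For large $L$ we obtain
$$I_1\le C\varepsilon(I_1+I_2)+C\varepsilon^{-1}\big\{(o_L(1)+\gamma^{-2\alpha})(I_1+I_2)+I_3\big\}.$$
Insert Step 1. Choose $\varepsilon$ small, then $L$ large, then $\gamma$ large. This gives $I_1\le CI_3$. ∎

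## 7. The counterexamples

We work in configuration (1.2). In each case we construct two different solutions with the same loads $f,g$. Their difference is a nonzero generalized solution with zero data.

### 7.1. Travelling crack-tip fields

For complex $|q|<1$, let $a=\sqrt{1-q/(\lambda_0+2)}$ and $b=\sqrt{1-q}$. Define
$$\Pi(q,Y)=\frac{(1+b^2)e^{-aY}(i,-a)-2ia\,e^{-bY}(b,i)}{aq},\qquad\mathcal R(q)=\frac{4ab-(1+b^2)^2}{aq}.$$
Both are holomorphic in $q$, since the numerators vanish at $q=0$. The field $v=e^{ix_1}\Pi(q,x_2)$ is a sum of a pressure wave and a shear wave. Direct computation gives
$$\operatorname{div}\mathbb Cev=q\,\partial_1^2v,\qquad\Pi_2(q,0)=1,\qquad(\mathbb Cev)\,\mathbf e_2=(0,-\mathcal R(q))\,e^{ix_1}\ \text{ on }x_2=0 .$$
Moreover $\mathcal R(0)=2(\lambda_0+1)/(\lambda_0+2)>0$, while $\mathcal R(q)<0$ for real $q<1$ close to $1$.

Fix $q_0\in[0,1)$ with $\mathcal R(q_0)\ne0$, and a closed disc $\Delta\subset\{|q|<1\}$ centred at $q_0$ on which $\mathcal R\neq0$. On $\Delta$, the function $\Pi$ and each of its derivatives are $O(e^{-\kappa Y})$ for $Y\ge0$, for some $\kappa>0$.

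Let $Z$ be holomorphic in the upper half-plane and continuous on its closure. Assume
$$Z(-\bar\xi)=\overline{Z(\xi)},\qquad|Z|\ge\tfrac12,\qquad q(\xi):=c^2/Z(\xi)\in\Delta .$$
Hats now denote the Fourier transform $\int e^{-i\xi x_1}(\cdot)\,dx_1$. Define real vector fields $Q$ and $U$ by
$$\hat Q(\xi,x_2)=\frac{(1-i\xi)^{-3/2}}{\mathcal R(q(\xi))}\,\Pi(q(\xi),\xi x_2),\qquad\hat U=\hat Q/Z\qquad(\xi>0,\ x_2>0).$$
Extend them to $\xi<0$ by conjugation. Extend them to $x_2<0$ with the first component even and the second odd. Gradients are taken off the axis $x_2=0$, where $\operatorname{div}\mathbb CeQ=c^2\partial_1^2U$. These fields have four properties.

**(i)** We have $\int|\widehat{\nabla Q}|^2\,dx_2\le C|\xi|(1+|\xi|)^{-3}$. Hence $Q$ is $H^1$ on each strip $0<\pm x_2<2$, and $\|\nabla Q(\cdot+h\mathbf e_1)-\nabla Q\|_{L^2(\mathbb R^2)}^2\le Ch$. The same holds for $U$.

**(ii)** The jump of $U$ across the axis has transform $\big(0,\ 2(1-i\xi)^{-3/2}/(Z\,\mathcal R(q))\big)$. This lies in the Hardy space $H^2$ of the upper half-plane, so the jump is supported in $x_1\le0$.

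**(iii)** On both sides of the axis, $(\mathbb CeQ)\mathbf e_2$ has first component zero. Its second component has transform
$$-|\xi|(1-i\xi)^{-3/2}=(1+i\xi)^{-1/2}+2(1+i\xi)^{-3/2}+\hat\theta(\xi),\qquad|\hat\theta|\le C(1+|\xi|)^{-5/2}.$$
The first two terms are the transform of an $L^{3/2}$ function supported in $x_1\ge0$. The remainder $\theta$ lies in $H^{3/2}(\mathbb R)$.

**(iv)** If $q$ is $C^1$ on $\mathbb R\setminus\{0\}$ and $\xi q'(\xi)$ is bounded, then $|x|\,\partial_1\nabla Q\in L^2(\mathbb R^2)$. Indeed, $\widehat{\partial_1\nabla Q}$ is continuous at $\xi=0$. Both its $\xi$-derivative and its product with $x_2$ are bounded by $C|\xi|(1+|\xi|)^{-3/2}e^{-\kappa|\xi x_2|/2}$.

A tilde will denote translation with the tip, as in $\tilde U(t,x)=U(x_1-ct,x_2)$. Take $\phi\in C_c^\infty(\Omega)$ equal to $1$ near $[0,1]\times\{0\}$. Take a smooth $\eta$ with $\eta=0$ for $t\le T/4$ and $\eta=1$ for $t\ge T/2$. Set
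$$w_0=\eta\,\phi\,\tilde U .$$
By (i) and (ii), $w_0\in C([0,T];V)\cap C^1([0,T];H)$ and $w_0(t)\in V_t$.

Let $v\in V_s$ and $t>s$. The jump $[\![\phi v_2]\!]\in H^{1/2}(\mathbb R)\subset L^3(\mathbb R)$ is supported in $x_1\le cs$. So Green's formula and (iii) give
$$\frac d{dt}(\partial_t\tilde U,\phi v)+(\mathbb Ce\tilde Q,e(\phi v))=-\int\tilde\theta\,[\![\phi v_2]\!]\,dx_1 .$$
By the product rule,
$$\frac d{dt}(\dot w_0,v)+\langle A_0(\eta\phi\tilde Q),v\rangle=(f_0,v)+\langle g_0,v\rangle,\tag{7.1}$$
where, with $\odot$ the symmetrized tensor product,
$$f_0=\phi\,(2\dot\eta\,\partial_t\tilde U+\ddot\eta\,\tilde U)-\eta\,(\mathbb Ce\tilde Q)\nabla\phi,\qquad\langle g_0,v\rangle=\eta\,\big(\mathbb C(\tilde Q\odot\nabla\phi),ev\big)-\eta\int\tilde\theta\,[\![\phi v_2]\!]\,dx_1 .$$
By (i) and (iii), $f_0\in C([0,T];H)$ and $g_0\in C^{1,1/2}([0,T];V')$.

### 7.2. Proof of Theorem 2(b)

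Take $q_0=0$ and $Z(\xi)=1+(-ic\xi)^\alpha$. Then $|Z|\ge1$, so $q(\xi)\in\Delta$ for small $c$. Property (iv) applies.

Since $\alpha>1/2$,
$$\|\partial_1\nabla U\|_{L^2(\mathbb R^2)}^2\le C\int(1+|\xi|)^{-2\alpha}\,d\xi<\infty .$$
Thus $t\mapsto\phi\tilde U(t)$ is $C^1$ into $V$ and $C^2$ into $H$. It is bounded together with these derivatives on $(-\infty,T]$.

**A first solution.** The identity $\int_0^\infty|\dot\rho(r)|(1-e^{ic\xi r})\,dr=(-ic\xi)^\alpha$ gives $\tilde Q=\tilde U+\int_0^\infty|\dot\rho(r)|\,\delta_r\tilde U\,dr$. Hence
$$w_0+\partial^\alpha w_0=\eta\phi\tilde Q+j,\qquad j=\mathcal K_\eta(\phi\tilde U).\tag{7.2}$$
By (6.1), $\frac{d}{dt}j=\mathcal K_{\dot\eta}(\phi\tilde U)+\mathcal K_\eta(\phi\,\partial_t\tilde U)$ lies in $C^{0,1-\alpha}([0,T];V)$.

Let $w=\dot w_0$. Then $w\in C([0,T];V)\cap C^1([0,T];H)$, $w(t)\in V_t$, and $w=0$ near $t=0$. Substitute (7.2) in (7.1) and differentiate in the sense of distributions on $(s,T)$. This shows that $w$ satisfies (2.2) with
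$$f=\dot f_0\in L^\infty(0,T;H),\qquad g=\tfrac d{dt}(g_0+A_0j)\in C^{0,1-\alpha}([0,T];V').$$
The bound on $\dot f_0$ uses (iv) on the support of $\nabla\phi$.

**It has infinite dissipation.** Otherwise Lemma 5, whose proof does not involve the loads, gives $w+\partial^\alpha w\in L^2(0,T;V)$. Differentiating (7.2) on $(T/2,T)$ then shows that $\partial_1\nabla Q$ is square integrable near the origin. By (iv) it is square integrable on $\mathbb R^2$. But $\Pi_2(q,0)=1$, so $\int|\xi^2\hat Q_2|^2\,dx_2$ is bounded below by a positive constant for $\xi\ge1$. This is a contradiction.

**A second solution.** We use the Galerkin scheme of Proposition 4 with $t_0=0$, $w^1=0$ and the same $f,g$. Since $g$ need not be in $W^{1,1}$, the a priori bound needs a separate argument. We have
$$E_n(t)+D_n(t)=\int_0^t\langle f+g,\dot w_n\rangle\,ds .$$
Let $\beta=(1-\alpha)/2$. Since $\beta<\min(1-\alpha,\frac12)$, the functions $\mathbf 1_{(0,t)}g$ are bounded in $H^\beta(\mathbb R;V')$ uniformly in $t$. Since $\ddot\rho(r)$ is a multiple of $r^{-2-\alpha}$, the Gagliardo norm satisfies
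$$\|w_n\|_{H^{1-\beta}(0,T;V)}^2\le C\big(D_n(T)+\sup E_n\big).$$
Extending $w_n$ to $\mathbb R$ and using $H^\beta$–$H^{-\beta}$ duality, we bound the work by $C(D_n(T)+\sup E_n)^{1/2}$. So $E_n$ and $D_n$ are uniformly bounded.

The compactness argument of Proposition 4 now gives a solution $w_*$ with finite dissipation. Therefore $w-w_*\ne0$. ∎

### 7.3. Proof of Theorem 3

Let $Z_0=1+k(0+)$, and let $c$ be any speed with $q_0=c^2/Z_0<1$ and $\mathcal R(q_0)<0$.

**A first solution.** Split $\nu=-\dot k$ as $\nu_1+\nu_2$, where $\nu_1=(\nu-\nu(\varepsilon))_+$. Then $\nu_2$ is Lipschitz, and $\|\nu_1\|_{L^1}\to0$ as $\varepsilon\to0$. For small $\varepsilon$ we may therefore take
$$Z(\xi)=Z_0-\int_0^\infty\nu_1(r)\,e^{ic\xi r}\,dr .$$
Then $\tilde Q=Z_0\tilde U-\nu_1*\tilde U$, so
$$w_0+\tfrac d{dt}\,k*w_0=Z_0w_0-\nu*w_0=\eta\phi\tilde Q+j,$$
where now
$$j(t)=\int_{-\infty}^t\nu_1(t-s)\,(\eta(t)-\eta(s))\,\phi\tilde U(s)\,ds-\nu_2*w_0(t).$$
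The first kernel tends to $0$ as $r=t-s\downarrow0$. Its $t$-derivative is bounded by $C(r\ddot k(r)+\nu(r))\mathbf 1_{r<\varepsilon}$, which is integrable because $k$ is bounded. Thus $j$ is Lipschitz into $V$.

By (7.1), $w_0$ is a solution with data $w^1=0$, $f=f_0$, $g=g_0+A_0j$. These satisfy (2.1).

Assumption (M) holds with $m=C(1+\ddot k)\mathbf 1_{(0,T+\delta_0)}$, and $\int r\,m\,dr<\infty$. By (i), $\omega(r)^2\le Cr$. So $w_0$ satisfies (2.3), and Proposition 6 applies.

**Its energy defect.** Let $U^\circ$ be the field of §7.1 for the constant function $Z\equiv Z_0$. By the Riemann–Lebesgue lemma, $Z(\xi)\to Z_0$ as $|\xi|\to\infty$. The estimate in (i) then improves to
$$\|\delta_h\nabla(\tilde U-\tilde U^\circ)\|^2_{L^2(\mathbb R^2)}=o(h).$$
By (iv), $\delta_h\nabla\tilde U^\circ$ is $O(h)$ in $L^2(\{\phi\ne1\})$. Therefore, in $L^2(\mathbb R^2)$ and uniformly for $t\in[0,T]$,
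$$\delta_h\dot w_0=-c\,\eta\,\partial_1\delta_h\tilde U^\circ+o(h^{1/2}),\qquad e\,\delta_hw_0=\eta\,e\,\delta_h\tilde U^\circ+o(h^{1/2}).$$
Green's formula for each $\xi$, together with (ii) and (iii), gives (with spatial integrals over $\mathbb R^2$)
$$Z_0\,\mathbb C[\delta_h\tilde U^\circ]-c^2\|\partial_1\delta_h\tilde U^\circ\|^2=\frac1{\pi Z_0\mathcal R(q_0)}\int_{\mathbb R}\frac{|\xi|\,|1-e^{ic\xi h}|^2}{(1+\xi^2)^{3/2}}\,d\xi=\frac{2ch}{Z_0\mathcal R(q_0)}+o(h).$$
Finally $A+K(h)=(1+k(h))A_0\to Z_0A_0$, and $\mathcal B=0$ on $(0,T/4)$. So (4.2) gives
$$\mathcal B(t)=-\frac c{Z_0\mathcal R(q_0)}\int_0^t\eta^2\,ds\qquad\text{for a.e. }t .$$
This is positive for $t>T/2$.

**A second solution.** Proposition 4 gives a solution $w_*$ with the same data, finite dissipation and $\mathcal B\le0$. Hence $u=w_0-w_*$ is nonzero, has zero data and has finite dissipation. For this $u$ the right side of (1.1) vanishes identically, while the left side does not. ∎
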